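\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv*}{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sma}{\wedge}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\MO}[1]{MO\langle #1\rangle}
\newcommand{\BO}[1]{BO\langle #1\rangle}
\newcommand{\BU}[1]{BU\langle #1\rangle}
\newcommand{\ab}{\overline{\alpha}}

\title{On the kernel of the unit map of $MO\langle n\rangle$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every prime $p$ and infinitely many $n$, the unit map of $\MO{n}$ kills a $p$-primary class outside the image of $J$ in dimension $(p+1)n+O(1)$. This completes the proof of an odd-primary conjecture of Burklund, Hahn and Senger, and shows that their theorem on inertia groups fails beyond the metastable range.
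\end{abstract}

\maketitle

\begin{center}Keywords: stable homotopy, $v_2$-periodicity, exotic spheres, inertia groups\end{center}

\begin{conv*}
Whenever a prime $p$ is fixed, spectra are localized at $p$ and $q=2p-2$. Manifolds are smooth, compact and oriented, and diffeomorphisms preserve orientation.
\end{conv*}

\section{Introduction}

For $n\geq 3$, let $\BO{n}$ be the $(n-1)$-connected cover of $BO$ and let $\MO{n}$ be its Thom spectrum. These spectra form a tower under the sphere,
\[ S^0\to\cdots\to\MO{n+1}\to\MO{n}\to\cdots\to\MO{3}=MSpin. \]
The unit map of $\MO{n}$ kills the image of $J$ in dimensions $\geq n-1$. Let $\kappa(n)$ be the least $m$ such that the kernel of
\[ \pi_m(S^0)\to\pi_m(\MO{n}) \]
contains a class which is \emph{not} in the image of $J$, and let $\kappa_p(n)$ be the corresponding number for $p$-primary classes. These functions are nondecreasing in $n$, and $\kappa(n)=\min_p\kappa_p(n)$. They were introduced by Burklund, Hahn and Senger \cite[\S 2]{BHS20}, who call them $\alpha(n)$ and $\alpha_p(n)$.

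The function $\kappa$ matters for the classification of highly connected manifolds. Let $\Theta_m$ be the group of homotopy $m$-spheres and $bP_{m+1}$ the subgroup of those which bound parallelizable manifolds. The \emph{inertia group} $I(M)$ of a closed $m$-manifold $M$ consists of the $\Sigma\in\Theta_m$ such that $M\#\Sigma$ is diffeomorphic to $M$. If $2n\leq m<\kappa(n)$, then a homotopy $m$-sphere which bounds an $(n-1)$-connected manifold lies in $bP_{m+1}$, and $I(M)\subset bP_{m+1}$ for every $(n-1)$-connected $M$ (see \cite{Sto} and \cite[\S 2]{BHS20}).

Much effort has gone into lower bounds. Continuing the work of Stolz \cite{Sto}, Burklund, Hahn and Senger showed that $\kappa(n)>2n$ for large $n$ \cite{BHS19}, and then that $\kappa(n)\geq\frac{12}{5}n-o(n)$ \cite{BHS20}. They conjectured that $\kappa(n)\geq 3n-o(n)$, which would cover essentially the whole metastable range. The number $3$ here is $|v_2|/|v_1|$ at the prime $2$.

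In the other direction there are examples for a few small values of $n$ (see \cite[\S 1]{BHS19} and \cite{BS}). The $v_2$-periodic families detected by $tmf$ cannot provide more, because the string orientation $\MO{8}\to tmf$ shows that they survive in $\MO{n}$ for all $n\geq 8$. Three problems about upper bounds are raised in \cite[\S\S 1--2]{BHS20}:
\begin{enumerate}
\item to show that the conjectured lower bound becomes false if $3$ is replaced by any larger number,
\item to estimate $\limsup\kappa(n)/n$, for which no bound was known, and
\item to prove, for odd $p$, the conjecture that $\liminf\kappa_p(n)/n=|v_2|/|v_1|$.
\end{enumerate}
We solve all three.

\begin{main}\label{main:upper}\
\begin{enumerate}
\item[(a)] If $p$ is odd and $n=qp^i$ with $i\geq0$, then
\[\kappa_p(n)\leq(p+1)n-3.\]
For every $n\geq 3$ we have $\kappa_p(n)<p(p+1)n$.
\item[(b)] If $n=2^{j-1}-7$ with $j\geq5$, then
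\[\kappa(n)\leq\kappa_2(n)\leq 3n+13.\]
For every $n\geq3$ we have $\kappa(n)\leq\kappa_2(n)\leq 5n+30$.
\end{enumerate}
\end{main}

At odd primes, a vanishing line of Burklund and an argument of Stolz give the matching lower bound.

\begin{main}\label{main:odd}
For every odd prime $p$,
\[\liminf_{n\to\infty}\frac{\kappa_p(n)}{n}=\frac{|v_2|}{|v_1|}=p+1.\]
\end{main}

It is proved in \cite{BHS20} that if $c>5/12$ and $m$ is large and even, then every closed $\lfloor cm\rfloor$-connected $m$-manifold has trivial inertia group. Our last theorem shows that this is false for every $c<1/3$.

\begin{main}\label{main:geo}
Let $m=3\cdot2^{j-1}-8$ with $j\geq5$. There is an exotic $m$-sphere which bounds an $\frac{m-16}{3}$-connected manifold, and which lies in the inertia group of a closed $\frac{m-16}{3}$-connected $m$-manifold.
\end{main}

We do not address the conjectured $2$-primary lower bound, and we do not find the exact value of the upper limit, which Main Theorem~\ref{main:upper} bounds by $5$.

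\begin{notn}
For a $BP_*BP$-comodule $L$ we write $H^{s,t}(L)$ for $Ext^{s,t}_{BP_*BP}(BP_*,L)$. We use the Hazewinkel generators, so that
\begin{equation}\label{eqn:etaR}
\eta_R(v_1)=v_1+pt_1,\qquad \eta_R(v_2)\equiv v_2+v_1t_1^p-v_1^pt_1\pmod p.
\end{equation}
The connecting maps for multiplication by $p$ and by $v_1$ are
\[\delta_0:H^s(BP_*/p)\to H^{s+1}(BP_*),\qquad\delta_1:H^s(BP_*/(p,v_1))\to H^{s+1}(BP_*/p).\]
We put $h_i=[t_1^{p^i}]\in H^{1}(BP_*/p)$ and $b_i=\delta_0(h_{i+1})\in H^{2,qp^{i+1}}(BP_*)$. The $p$-adic valuation is denoted by $\nu$. A spectrum is $c$-connective if its homotopy groups vanish below degree $c$.
\end{notn}

\subsection{Outline}
A class in the image of $J$ of dimension at least $n-1$ dies in $\MO{n}$, and so do all of its multiples. We therefore look for a nonzero multiple whose other factor has dimension about $pn$.

Let $p$ be odd, $k=p^i$ and $n=qk$, and let $\ab_k\in H^{1,n}(BP_*)$ detect the generator of the image of $J$. In Section~\ref{one} we show that $\ab_kb_i$ is nonzero. This product has the right dimension. However, $b_i$ supports an Adams--Novikov differential when $i\geq1$ \cite{Rav78}, so we cannot form the product in homotopy.

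Our way around this resembles the strategy by which Bhattacharya, Egger and Mahowald \cite{BEM} construct the $v_2$-self-map of $A_1$. They find the desired $v_2$-periodic class in the $tmf$-homology of a finite complex, and lift it along the Hurewicz map by showing that there is no room for an obstruction. We work with $BP$. In Section~\ref{two} we find a class representing $b_i$ in $BP_*(B)$, where $B$ is a Snaith summand of $\Omega^2S^{q+1}$. These are the complexes from which Mahowald \cite{Mah77} and R.~Cohen \cite{Coh} built their infinite families. The class cannot be lifted to $\pi_*(B)$. But the cells of $B$ span fewer than $n$ dimensions, so there is no room for an obstruction to lifting it to $\pi_*(\Sigma^\infty\Omega\BO{n}\sma B)$. The $J$-homomorphism then gives a class in the kernel of the unit which is detected by $\ab_kb_i$.

At the prime $2$ no lifting is needed, because Mahowald's class $\eta_j$ can serve as the second factor. In Section~\ref{three} we detect the relevant product using Adams operations. Products of $\eta_j$ with the image of $J$ were studied by Mahowald, through the $J$-homology of $\mathbb{R}P^\infty$ \cite{Mah81,Mah82}, and we claim no priority for their nonvanishing. We give a proof because we need the exact range. Section~\ref{four} deduces the three Main Theorems.

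\subsection{Use of known Ext computations}
We rely on the following classical results about low lines of the Adams--Novikov spectral sequence. All of them are collected in \cite[Chapters 5 and 6]{Rav86}.

\begin{fact}[{\cite[\S\S 5.2--5.3]{Rav86}}]\label{fact:J}
If $p$ is odd, then the image of $J$ lies in dimensions $qk-1$, and a generator in that dimension is detected by
\[\ab_k=[(\eta_R(v_1^k)-v_1^k)/p^{\nu(k)+1}]\in H^{1,qk}(BP_*).\]
If $p=2$ and $k$ is a positive multiple of $4$, then $H^{1,2k}(BP_*)$ is cyclic of order $2^{\nu(k)+2}$, and a generator $\ab_k$ detects a generator $\rho_{2k-1}$ of the image of $J$. In dimension $2k$ the image of $J$ is $\{0,\eta\rho_{2k-1}\}$, and $\eta\rho_{2k-1}$ is detected by $\alpha_1\ab_k\neq0$, where $\alpha_1=[t_1]$. The group $H^{1,2k+2}(BP_*)$ consists of permanent cycles.
\end{fact}

\begin{fact}[{\cite[\S 3]{MRW}}]\label{fact:local}
If $p$ is odd, then $H^*(v_1^{-1}BP_*/p)=\F_p[v_1^{\pm1}]\otimes E(h_0)$, and $v_2^sh_0\neq0$ in $H^1(BP_*/(p,v_1))$ for all $s\geq0$. If $p=2$, then
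\[H^*(v_1^{-1}BP_*/2)=\F_2[v_1^{\pm1},h_0]\otimes E(\sigma),\]
where $\sigma$ is the image of a class in $H^{1,8}(BP_*/2)$.
\end{fact}

\begin{fact}[{\cite{MW}, \cite[\S 5]{MRW}}]\label{fact:MW}
Let $p$ be odd, and put $a_0=1$ and $a_r=p^r+p^{r-1}-1$ for $r\geq1$. There are elements $x_r\in v_2^{-1}BP_*$ of the same degree as $v_2^{p^r}$ such that $H^0(v_2^{-1}BP_*/(p,v_1^\infty))$ is spanned by the classes $1/v_1^e$ with $e\geq1$ and the classes $x_r^s/v_1^e$ with $r\geq0$, $p\nmid s$ and $1\leq e\leq a_r$.
\end{fact}

\begin{fact}[{\cite{Shi}, \cite[\S 5.4]{Rav86}}]\label{fact:two}
Let $p=2$ and $j\geq5$. The group $H^{2,2^j+2}(BP_*)$ is generated by $\alpha_1\ab_{2^{j-1}}$ and by classes $\beta_{s/e}$, for certain pairs with $3s-e=2^{j-1}+1$. Here $\beta_{s/e}$ is the image, under the two chromatic connecting maps, of a class
\[x/2v_1^e\in H^0(BP_*/(2^\infty,v_1^\infty)),\qquad x\equiv v_2^s\pmod{(2,v_1)}.\]
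The Thom reduction to the $E_2$ page of the classical Adams spectral sequence annihilates all of these generators except $\beta_{2^{j-2}/2^{j-2}-1}$.
\end{fact}

\section{Computation of a product in $H^3(BP_*)$}\label{one}

In this section and the next, $p$ is odd and $k=p^i$ for some $i\geq0$. The product we need is, up to sign, the class $\alpha_1\beta_{p^i}$, whose nonvanishing is due to Miller, Ravenel and Wilson \cite[\S 2]{MRW}. In this degree there is a short direct proof.

\begin{lem}\label{lem:gap}
Let $t=(p+1)k+\epsilon$ with $\epsilon\in\{0,1\}$. Then $H^{1,qt}(BP_*/p)$ is spanned by $v_1^{t-1}h_0$.
\end{lem}
\begin{proof}
We first show that $H^{0,qt}(BP_*/(p,v_1^\infty))=0$. This group embeds in the group of Fact~\ref{fact:MW}. The classes $1/v_1^e$ have negative degree. If $x_r^s/v_1^e$ has degree $qt$, then
\[e=(p+1)d-\epsilon,\qquad\text{where } d=sp^r-p^i,\]
and $e\geq1$ forces $d\geq1$.

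\emph{Case 1: $r\leq i$.} Then $p^r$ divides $d$, so $e\geq(p+1)p^r-1>a_r$.

\emph{Case 2: $r>i$.} Then $s\geq1$ and $d\geq p^r-p^{r-1}\geq2p^{r-1}$, so
\[e\geq2(p+1)p^{r-1}-1>a_r.\]

Neither case can occur, so the group vanishes. It follows that $H^{1,qt}(BP_*/p)$ injects into $H^{1,qt}(v_1^{-1}BP_*/p)$, which is spanned by $v_1^{t-1}h_0$ by Fact~\ref{fact:local}.
\end{proof}

\begin{lem}\label{lem:product}
The product $\ab_kb_i\in H^{3,(p+1)qk}(BP_*)$ is nonzero.
\end{lem}
\begin{proof}
By \eqref{eqn:etaR} and the binomial theorem, $\ab_k$ reduces mod $p$ to $v_1^{k-1}h_0$. Hence
\[\ab_kb_i=\pm\delta_0(z),\qquad z=v_1^{k-1}h_0h_{i+1}\in H^{2,(p+1)qk}(BP_*/p).\]
By Lemma~\ref{lem:gap} with $\epsilon=0$, the group $H^{1,(p+1)qk}(BP_*/p)$ is spanned by the reduction of $\ab_{(p+1)k}$, so $\delta_0$ vanishes on it. Thus the torsion group $H^{2,(p+1)qk}(BP_*)$ has no element of order $p$, and is zero. Therefore $\delta_0$ is injective in the bidegree of $z$, and it suffices to show that $z\neq0$.

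Raising \eqref{eqn:etaR} to the power $p^r$ gives $v_1^{p^r}h_{r+1}=v_1^{p^{r+1}}h_r$ in $H^1(BP_*/p)$. By induction, $v_1^{p^r}h_r$ is a multiple of $h_0$ for every $r$. Since $h_0^2=0$, we get $v_1^kh_0h_i=0$. Equation \eqref{eqn:etaR} also gives
\[\delta_1(v_2^k)=v_1^{k-1}h_{i+1}-v_1^{pk-1}h_i,\]
and so $z=\pm\delta_1(v_2^kh_0)$.

If $z$ were zero, then $v_2^kh_0$ would be the reduction mod $v_1$ of a class in $H^1(BP_*/p)$ of degree $q((p+1)k+1)$. By Lemma~\ref{lem:gap} with $\epsilon=1$, every such class reduces to zero. This contradicts Fact~\ref{fact:local}.
\end{proof}

\section{Lifting the product to the kernel of the unit}\label{two}

We keep track of Adams--Novikov representatives with the filtered spectrum
\[\Gamma^w=\Tot\big(\tau_{\geq2w}MU^{\sma(\bullet+1)}\big),\qquad \cdots\to\Gamma^2\to\Gamma^1\to\Gamma^0\simeq S^0,\]
of \cite{GIKR}. It is a filtered $E_\infty$-ring, and its spectral sequence is the Adams--Novikov spectral sequence, reindexed. The quotients
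\[\gr^w=\Gamma^w/\Gamma^{w+1}\simeq\Tot\big(\Sigma^{2w}H\pi_{2w}(MU^{\sma(\bullet+1)})\big)\]
satisfy
\begin{equation}\label{eqn:gr}
\pi_m(\gr^w)\cong H^{2w-m,2w}(BP_*),
\end{equation}
compatibly with products up to sign. The map $\Gamma^*\to\gr^*$ is a map of graded $E_\infty$-rings, and $\gr^*$ is an $E_\infty$-algebra over $\gr^0=H\Z_{(p)}$. In particular, any map $f:B\to\Gamma^w$ extends to an $H\Z_{(p)}$-module map $H\Z_{(p)}\sma B\to\gr^w$, and so induces
\[f_\sharp:H_m(B;\Z_{(p)})\to H^{2w-m,2w}(BP_*).\]

\begin{lem}\label{lem:gamma}\
\begin{enumerate}
\item[(a)] Every map from a $(2w-1)$-connective spectrum to $S^0$ lifts to $\Gamma^w$.
\item[(b)] If $m=2w-3>0$, then $\pi_m(\Gamma^w)\to\pi_m(S^0)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
The spectrum $\Gamma^0/\Gamma^w$ is built from the $\gr^u$ with $u<w$. By \eqref{eqn:gr} its homotopy vanishes above degree $2w-2$, which proves (a). Its homotopy in degree $2w-2$ is $H^{0,2w-2}(BP_*)$, which is zero for $w>1$. This proves (b).
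\end{proof}

The next lemma provides our substitute for a homotopy class detected by $b_i$.

\begin{lem}\label{lem:B}
Let $N=p^{i+1}$. There are a $(q-1)N$-connective spectrum $B$, a map $f:B\to\Gamma^{qN/2}$, and a class $y\in BP_{qN-2}(B)$ whose image $\overline y\in H_{qN-2}(B;\Z_{(p)})$ satisfies $f_\sharp(\overline y)=b_i$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gamma}(a), the class $\alpha_1\in\pi_{q-1}(S^0)$ lifts to $\Gamma^{q/2}$. The free $E_2$-algebra on $S^{q-1}$ is the wedge of the spectra
\[D_r=\mathcal C_2(r)_+\sma_{\Sigma_r}(S^{q-1})^{\sma r},\qquad r\geq0,\]
where $\mathcal C_2$ is the little squares operad. So the lift extends to a map of graded $E_2$-algebras with components $D_r\to\Gamma^{qr/2}$. Let $B=D_N$ and let $f$ be the corresponding component. The connectivity of $B$ is clear from the formula.

By F.~Cohen's computation \cite[Part III]{CLM},
\[H_*\Big(\bigvee_rD_r;\F_p\Big)\cong H_*(\Omega^2S^{q+1};\F_p)\cong E(u_0,u_1,\ldots)\otimes\F_p[y_1,y_2,\ldots].\]
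Here $u_j\in H_{qp^j-1}(D_{p^j};\F_p)$, the class $u_{j+1}$ is obtained from $u_j$ by the top operation $\xi$, and $y_j$ is the Bockstein of $u_j$. Since $p$ is odd, $N$ is not a sum of two powers of $p$, so $H_{qN-2}(B;\F_p)$ is spanned by $y_{i+1}$. It follows that $H_{qN-2}(B;\Z_{(p)})$ is cyclic of order $p$, generated by the integral Bockstein of $u_{i+1}$.

Ravenel's computation of $BP_*(\Omega^2S^{q+1})$ \cite{Rav93} shows that every $y_j$ is the reduction of a class in $BP$-homology. Projecting to the summand $B$ of the Snaith splitting \cite{Sna}, we obtain $y\in BP_{qN-2}(B)$ such that $\overline y$ is a generator. It remains to show that the induced map of $E_2$-algebras over $H\F_p$
\[H\F_p\sma\bigvee_rD_r\longrightarrow R:=\gr^*\sma_{H\Z_{(p)}}H\F_p,\qquad\pi_*R\cong H^{*,*}(BP_*/p),\]
sends $u_j$ to a unit multiple of $h_j$. Indeed, $f_\sharp(\overline y)$ is then a unit multiple of $\delta_0(h_{i+1})=b_i$, and we may rescale $y$.

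For $j=0$ the claim holds because $[t_1]$ detects $\alpha_1$. In an $E_\infty$-algebra, $\xi$ agrees up to a unit with the Dyer--Lashof operation $Q^w$ on classes of degree $2w-1$. So it is enough to check that $Q^w(h_j)=h_{j+1}$ for $w=qp^j/2$.

This is the standard fact that the operation $P^0$ is induced by Frobenius, and we recall the reason. The operation $Q^w$ is induced by a map of spectra $R_w\to\Sigma^{-qw}R_{pw}$ which is natural in the graded $E_\infty$-algebra $R$ over $H\F_p$ \cite{GL}. Our $R$ is the totalization of a cosimplicial algebra $R^\bullet$ with
\[R^t_w=\Sigma^{2w}H\big(\pi_{2w}(MU^{\sma(t+1)})/p\big).\]
Both $R^t_w$ and $\Sigma^{-qw}R^t_{pw}$ are Eilenberg--Mac\,Lane spectra concentrated in degree $2w$. The cosimplicial map between them is therefore determined by its effect on $\pi_{2w}$, where $Q^w$ is the $p$-th power. Hence $Q^w$ acts on $\pi_*(R_w)$ by raising cocycles to the $p$-th power, and it sends $[t_1^{p^j}]$ to $[t_1^{p^{j+1}}]$.
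\end{proof}

Now let $n=qk$. Put $X=\Sigma^{-1}\tau_{\geq n}ko$, so that $\Omega^\infty X=\Omega\BO{n}$, and put $Y=\Sigma^\infty\Omega^\infty X$. Both spectra are $(n-1)$-connective with $\pi_{n-1}\cong\Z_{(p)}$. The $J$-homomorphism gives a map
\[J:Y\to S^0,\]
which sends a generator of $\pi_{n-1}(Y)$ to a generator of the classical image of $J$. We use three standard properties (compare \cite[\S 3]{BHS20}).
\begin{itemize}
\item The cofiber of $J$ is the Thom spectrum of $\Sigma\Omega\BO{n}\to\BO{n}$. Hence the composite $Y\to S^0\to\MO{n}$ is null.
\item The fiber of the counit $Y\to X$ is $(2n-2)$-connective.
\item The Adams splitting of $ko$ gives a map $\Sigma^{n-1}BP\to\Sigma^{n-1}BP\langle1\rangle\to X$ which is an isomorphism on $\pi_{n-1}$.
\end{itemize}

\begin{thm}\label{thm:odd}
Let $p$ be odd, $n=qp^i$ and $m=(p+1)n-3$. The kernel of $\pi_m(S^0)\to\pi_m(\MO{n})$ contains a class which is not in the image of $J$.
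\end{thm}
\begin{proof}
Take $B$, $f$ and $y$ from Lemma~\ref{lem:B}, and note that $m=(n-1)+(qN-2)$. Consider the maps
\[\pi_m(\Sigma^{n-1}BP\sma B)\longrightarrow\pi_m(X\sma B)\longleftarrow\pi_m(Y\sma B).\]
The fiber of $Y\sma B\to X\sma B$ is $(2n-2+(q-1)N)$-connective. Since $N=p^{i+1}\leq n$, we have
\[m-1=n+qN-4<2n-2+(q-1)N.\]
So the right-hand map is onto, and we may choose $\tilde y\in\pi_m(Y\sma B)$ with the same image as $y$.

By Lemma~\ref{lem:gamma}(a), the map $J$ lifts to $\tilde J:Y\to\Gamma^{n/2}$. Put $w=(m+3)/2$, and let $\tilde x$ be the composite
\[S^m\overset{\tilde y}\longrightarrow Y\sma B\overset{\tilde J\sma f}\longrightarrow\Gamma^{n/2}\sma\Gamma^{qN/2}\longrightarrow\Gamma^w.\]
Its image $x\in\pi_m(S^0)$ factors through $J:Y\to S^0$, so $x$ dies in $\MO{n}$.

We now compute the image of $\tilde x$ in $\pi_m(\gr^w)=H^{3,m+3}(BP_*)$. Since $H^{0,n}(BP_*)=0$, the homotopy of $\gr^{n/2}$ vanishes above degree $n-1$. A map from the $(n-1)$-connective spectrum $Y$ to $\gr^{n/2}$ is therefore determined by its effect on $\pi_{n-1}$. By Fact~\ref{fact:J}, the map induced by $\tilde J$ must be the composite
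\[Y\longrightarrow X\longrightarrow\Sigma^{n-1}H\Z_{(p)}\longrightarrow\gr^{n/2},\]
where the second arrow is the bottom Postnikov section and the third is the $H\Z_{(p)}$-module map given by a unit multiple of $\ab_k$. By the choice of $\tilde y$, its image in $\pi_m(\Sigma^{n-1}H\Z_{(p)}\sma B)$ is a unit multiple of $\overline y$. The multiplication of $\gr^*$ is $H\Z_{(p)}$-bilinear, so the image of $\tilde x$ is a unit multiple of
\[\ab_k\cdot f_\sharp(\overline y)=\ab_kb_i.\]

This is nonzero by Lemma~\ref{lem:product}. Hence $\tilde x\neq0$, and $x\neq0$ by Lemma~\ref{lem:gamma}(b). Finally, $m\equiv-3\pmod q$ and $q\geq4$, so the image of $J$ is zero in dimension $m$.
\end{proof}

\section{Another product, at the prime $2$}\label{three}

In this section $p=2$ and $j\geq5$. Mahowald \cite{Mah77} constructed a class $\eta_j\in\pi_{2^j}(S^0)$ of Adams filtration exactly $2$. Write
\[L=BP_*/(2,v_1^\infty),\qquad L'=BP_*/(2^\infty,v_1^\infty),\]
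and identify $L$ with the kernel of multiplication by $2$ on $L'$. We have connecting maps
\[\partial:H^s(L')\to H^{s+1}(L),\qquad\delta:H^s(L)\to H^{s+1}(BP_*/2).\]

\begin{lem}\label{lem:eta}
After adding to $\eta_j$ an element of the image of $J$ if necessary, there is a class $b\in H^{0,2^j+2}(L)\subset H^0(L')$ with the following properties:
\begin{itemize}
\item $v_1^{e}b\neq0$ for $0\leq e<2^{j-2}-1$, and
\item $\eta_j$ is detected by a class $\overline\eta_j\in H^2(BP_*)$ whose mod $2$ reduction is $\delta\partial b$.
\end{itemize}
\end{lem}
\begin{proof}
The Adams--Novikov filtration of $\eta_j$ is positive, even, and at most its Adams filtration. So $\eta_j$ is detected by a class $\overline\eta_j\in H^{2,2^j+2}(BP_*)$ with nonzero Thom reduction. Adding $\eta\rho_{2^j-1}$ if necessary, we may assume by Fact~\ref{fact:two} that $\overline\eta_j$ is a sum of distinct classes $\beta_{s/e}$, one of which has $e=2^{j-2}-1$.

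Let $b$ be the sum of the corresponding classes $x/2v_1^e$. The exponents $e$ are distinct and the numerators are nonzero mod $(2,v_1)$. So the least power of $v_1$ which kills $b$ is the largest of these exponents. This gives the first property.

Let $b_1\in H^1(BP_*/2^\infty)$ be the image of $b$ under the chromatic connecting map. The reduction of $\overline\eta_j$ is the image of $b_1$ under the connecting map of
\[0\to BP_*/2\to BP_*/2^\infty\overset{2}\to BP_*/2^\infty\to0.\]
This sequence, its localization at $v_1$, and the sequence $0\to L\to L'\to L'\to0$ are the rows of a diagram with short exact columns. The horizontal and vertical connecting maps commute up to sign, which gives the second property.
\end{proof}

We detect products by restricting to Adams operations, in the spirit of their use in \cite[\S 2]{Bur22}. For $c\in\Z_{(2)}^\times$, let $\psi^c$ be the ring automorphism of $BP$ which acts on $BP_{2t}$ as multiplication by $c^t$. It determines a ring map $\varepsilon_c:BP_*BP\to BP_*$ with $\varepsilon_c\eta_L=1$ and $\varepsilon_c\eta_R=\psi^c$. Let $G\cong\Z/2\times\Z$ be the discrete group generated by $-1$ and $5$. Then $G$ acts on every comodule $K$ through the $\varepsilon_c$. Sending $x\otimes\gamma_1\otimes\cdots\otimes\gamma_s$ to the cochain
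\[(c_1,\ldots,c_s)\mapsto x\cdot\varepsilon_{c_1}(\gamma_1)\cdot\psi^{c_1}\varepsilon_{c_2}(\gamma_2)\cdots\psi^{c_1\cdots c_{s-1}}\varepsilon_{c_s}(\gamma_s)\]
defines a map from the cobar complex of $K$ to the cochain complex of $G$. The induced map
\[\res:H^*(K)\to H^*(G;K)\]
commutes with products and connecting maps.

On each comodule used here, $c$ acts in degree $2t$ as multiplication by $c^t$. In particular $G$ acts trivially on $BP_*/2$ and on $L$. For these two comodules
\[H^*(G;K)=\F_2[a]\otimes E(\zeta)\otimes K,\]
where $a,\zeta\in Hom(G,\F_2)$ are dual to the generators $-1$ and $5$.

\begin{lem}\label{lem:product2}
Let $k$ be a multiple of $4$ with $4\leq k\leq2^{j-2}-4$. Then $\alpha_1\ab_k\overline\eta_j\in H^4(BP_*)$ is nonzero.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:eta}, the mod $2$ reduction of the product is $\delta(\alpha_1\ab_k\partial b)$. By Fact~\ref{fact:local}, the map $H^3(BP_*/2)\to H^3(v_1^{-1}BP_*/2)$ is onto in internal degrees $\geq12$. So $\delta$ is injective on $H^3(L)$ in those degrees, and it suffices to show that $\alpha_1\ab_k\partial b\neq0$. We restrict the three factors to $G$.

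We have $\varepsilon_c(t_1)=(c-1)v_1/2$. So $\res(\alpha_1)=v_1a$ mod $2$.

By Fact~\ref{fact:J}, the class $\ab_k$ is represented by $(\eta_R(x)-x)/2^{\nu(k)+2}$, where $x\in BP_{2k}$ is nonzero mod $2$. As $x$ is invariant mod $2$, we have $x\equiv v_1^k\pmod 2$. The restricted cocycle is $c\mapsto(c^k-1)x/2^{\nu(k)+2}$. It vanishes at $c=-1$, and $\nu(5^k-1)=\nu(k)+2$. So $\res(\ab_k)=v_1^k\zeta$ mod $2$.

Choose $b'\in L'$ with $2b'=b$, so that $4b'=0$. Then $\res(\partial b)$ is represented by $c\mapsto(c^t-1)b'$, where $t=2^{j-1}+1$ is odd. This cocycle takes the value $b$ at $c=-1$ and the value $0$ at $c=5$. So $\res(\partial b)=ab$.

Multiplying, we find
\[\res(\alpha_1\ab_k\partial b)=a^2\zeta\otimes v_1^{k+1}b.\]
This is nonzero by Lemma~\ref{lem:eta}, because $k+1<2^{j-2}-1$.
\end{proof}

\begin{thm}\label{thm:two}
Let $j\geq5$, $1\leq l<2^{j-4}$ and $m=2^j+8l$. Then $\eta\rho_{8l-1}\eta_j\in\pi_m(S^0)$ dies in $\MO{8l+1}$ and is not in the image of $J$.
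\end{thm}
\begin{proof}
The factor $\eta\rho_{8l-1}$ is in the image of $J$ in dimension $8l$, so it dies in $\MO{8l+1}$, and so does the product.

The product is represented by $\alpha_1\ab_{4l}\overline\eta_j\in H^{4,m+4}(BP_*)$, which is nonzero by Lemma~\ref{lem:product2}. The only Adams--Novikov differential which could hit this class is a $d_3$ from $H^{1,m+2}(BP_*)$. Since $8$ divides $m$, that group consists of permanent cycles by Fact~\ref{fact:J}. So the product is nonzero and has filtration $4$. The only nonzero element of the image of $J$ in dimension $m$ has filtration $2$.
\end{proof}

\section{The metastable range cannot be exceeded}\label{four}

\subsection{The upper bounds}
Let $p$ be odd. The first claim of Main Theorem~\ref{main:upper}(a) is Theorem~\ref{thm:odd}. Given $n\geq3$, let $i\geq0$ be least such that $qp^i\geq n$. Then $qp^i<pn$, and so
\[\kappa_p(n)\leq\kappa_p(qp^i)<p(p+1)n.\]

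Let $p=2$. Taking $l=2^{j-4}-1$ in Theorem~\ref{thm:two} gives $n=8l+1=2^{j-1}-7$ and
\[m=3\cdot2^{j-1}-8=3n+13.\]
Given any $n\geq3$, let $l\geq1$ be least such that $8l+1\geq n$, so that $8l\leq n+6$. Choose $j\geq5$ with $2^{j-5}\leq l<2^{j-4}$. Then
\[\kappa_2(n)\leq\kappa_2(8l+1)\leq2^j+8l\leq40l\leq5n+30.\]
This proves Main Theorem~\ref{main:upper}.

\subsection{The lower limit at odd primes}
Let $p$ be odd. The lower bound is Stolz's argument \cite{Sto}, which we include for completeness. It has two inputs.
\begin{itemize}
\item Burklund's vanishing line \cite[Proposition 6.3.20]{Bur} (see also \cite[\S 1]{BHS20}). We need only the following weak form: a class in $\pi_m(S^0)$ which is not in the image of $J$ has mod $p$ Adams filtration at most $m/(2p^2-2)+o(m)$.
\item Singer's computation \cite{Sin}. As an algebra over the Steenrod algebra, $H^*(\BU{2r};\F_p)$ is generated by classes of degree less than $2r+q$, together with classes of degrees $2d$ such that the base $p$ digits of $d-1$ sum to at least $r-1$.
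\end{itemize}

\begin{lem}\label{lem:lower}
For odd $p$ we have $\kappa_p(n)\geq(p+1)n-o(n)$.
\end{lem}
\begin{proof}
Put $m=\kappa_p(n)$, so that $m=O(n)$ by Main Theorem~\ref{main:upper}. By Singer's computation, $\BU{2r+q}\to\BU{2r}$ is zero on reduced mod $p$ homology below degree $2p^{\lfloor(r-1)/(p-1)\rfloor}$. The same holds for $BO$, which is a $p$-local retract of $BU$.

Let $F_r$ be the fiber of $S^0\to\MO{2r}$. The Thom isomorphism identifies $H_*(F_r;\F_p)$ with $\widetilde H_{*+1}(\BO{2r};\F_p)$. So there is $r_0=O(\log n)$ such that $F_{r+p-1}\to F_r$ is zero on mod $p$ homology through degree $m$ whenever $r\geq r_0$. Give each $F_r$ a minimal cell structure, so that the mod $p$ homology of each skeleton injects. The induced maps of $m$-skeleta are then zero on mod $p$ homology.

A class in $\pi_m(S^0)$ which dies in $\MO{n}$ factors through the $m$-skeleton of $F_{\lfloor n/2\rfloor}$, and hence through $n/q-O(\log n)$ of these maps. Its Adams filtration is at least this number. Applying Burklund's bound to such a class outside the image of $J$, we get
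\[\frac nq-O(\log n)\leq\frac{m}{(p+1)q}+o(n).\qedhere\]
\end{proof}

Lemma~\ref{lem:lower} and Main Theorem~\ref{main:upper}(a) together prove Main Theorem~\ref{main:odd}.

\subsection{Boundaries and inertia groups}
We call a manifold with a lift of its stable normal bundle to $\BO{n}$ a $\BO{n}$-manifold. We use two results of Kreck \cite{Kre}.
\begin{itemize}
\item A $d$-dimensional $\BO{n}$-manifold can be changed by surgeries in its interior so that its map to $\BO{n}$ is $\lfloor d/2\rfloor$-connected.
\item Suppose that two closed $\BO{n}$-manifolds of dimension $2r\geq 6$ are $\BO{n}$-bordant, have the same Euler characteristic, and have $r$-connected maps to $\BO{n}$. Then they become diffeomorphic after connected sum with the same number of copies of $S^r\times S^r$.
\end{itemize}

\begin{lem}\label{lem:geo}
Let $m\geq2n$ with $m\not\equiv2\pmod4$. Suppose that $x\in\pi_m(S^0)$ dies in $\MO{n}$ and is not in the image of $J$. Then there is $\Sigma\in\Theta_m\setminus bP_{m+1}$ which bounds an $(n-1)$-connected manifold. If $m$ is even, then $\Sigma\in I(M)$ for some closed $(n-1)$-connected manifold $M$.
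\end{lem}
\begin{proof}
By Kervaire and Milnor \cite{KM}, the class $x$ is represented by a framed homotopy sphere $\Sigma$, and $\Sigma\notin bP_{m+1}$ because $x$ is not in the image of $J$. By the Pontryagin--Thom construction, $\Sigma$ bounds a $\BO{n}$-manifold $W$. After surgery, the map $W\to\BO{n}$ is $n$-connected, so $W$ is $(n-1)$-connected.

Now let $m=2r$. By surgery on $S^m$, choose a closed $\BO{n}$-manifold $M_0$ whose map to $\BO{n}$ is $r$-connected. The map $M_0\#\Sigma\to\BO{n}$ is also $r$-connected. The manifolds $M_0$ and $M_0\#\Sigma$ have the same Euler characteristic, and they are $\BO{n}$-bordant because $\Sigma$ bounds. Hence, for some $g$, the manifold
\[M=M_0\#g(S^r\times S^r)\]
is diffeomorphic to $M\#\Sigma$. It is $(n-1)$-connected because $n\leq r$.
\end{proof}

Apply Lemma~\ref{lem:geo} to the class of Theorem~\ref{thm:two} with $n=2^{j-1}-7$ and $m=3\cdot2^{j-1}-8$. Then $8$ divides $m$ and $n-1=(m-16)/3$. This proves Main Theorem~\ref{main:geo}.

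\begin{rem}
Lemma~\ref{lem:geo} also applies to Theorem~\ref{thm:odd}. For odd $p$ and $n=qp^i$, it gives an $(n-1)$-connected manifold of dimension $(p+1)n-2$ whose boundary is a homotopy sphere with nonzero $p$-primary image in the cokernel of $J$. The general principle that composites with the image of $J$ contribute to inertia groups is classical; see \cite{DeS}.
\end{rem}

\end{document}
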